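\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\It}{\tilde{\mathcal{I}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Optimal Risk-Set Subsampling for Cox Regression with Rare Events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keret and Gorfine reduce a massive survival dataset by keeping its failures and drawing censored observations with optimized probabilities. Their estimator carries an additional variance term. We show that it can also be inconsistent when the sampled units are the rows of a dataset split at every failure time. We optimize instead over all rules that keep $m$ weighted control rows per failure, do not look ahead in time, and leave the Cox score unbiased under every hazard model. We determine the asymptotic variances of these rules and give a two-step procedure that attains the A-optimal one. With $r$ covariates, the procedure is fully efficient when $m\ge r$, and no smaller $m$ suffices in general. Two controls per failure give full efficiency for any one chosen coefficient, whatever $r$ is. For $m<r$ we bound the loss of information by the ratio $e_{m+1}/e_m$ of elementary symmetric polynomials in the eigenvalues of the weighted information matrix. The resulting bound on the mean squared error is the exact minimax value for an open set of information matrices, and for all of them when $m=r-1$.
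\end{abstract}

{\bf keywords:} A-optimal; Big data; Nested case-control; Partial likelihood; Rare events; Time-dependent covariates.

\section{Introduction}
Biobanks and health-record systems follow very many subjects, few of whom experience the event under study. The model of \citet{cox} is the standard tool for such data. With time-dependent covariates or coefficients, each of the $n$ subjects may contribute a separate row, or pseudo-observation, to every risk set, and the number of rows then grows like $n^2$.

\citet{kg}, abbreviated KG, proposed to keep the $n_e$ failures, draw $q$ censored observations with replacement, and fit a weighted Cox model. Their main result (Theorems 2, 3 and 5 of the arXiv version, whose numbering we follow) is asymptotic normality with covariance
\begin{equation}\label{kg}
\Sigma^{-1}+\frac nq\,\Sigma^{-1}\varphi\,\Sigma^{-1}.
\end{equation}
Here $\Sigma$ is the full-data information per subject. The matrix $\varphi$ depends on the sampling probabilities, which a pilot step chooses to minimize the trace of (\ref{kg}). Outside degenerate cases the second term survives this minimization. Moreover, (\ref{kg}) does not extend to fully split rows, as we show in Section 3.2.

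In this work we optimize the joint law of the retained rows and their weights. The resulting subsample has an exact partial likelihood, so a stratified Cox fit with an offset returns both the estimator and valid standard errors. With $r$ covariates, $q\le rn_e$ rows remove the second term of (\ref{kg}) entirely. Smaller numbers of controls per failure are used optimally.

\subsection{Related Work}
\citet{agassi} choose $q$ in the KG procedure, and \citet{zhang} subsample the failures too. Full efficiency for the coefficients of a given Cox model is already available from the one-step estimator of \citet{wzl} and the moment-assisted estimator of \citet{suwang}. Both correct a subsample fit with sums over the entire cohort. Our question is how much information the subsample itself can carry.

Sampling controls within risk sets is the nested case-control design. Uniform sampling of $m$ controls has efficiency $m/(m+1)$ at $\beta=0$ \citep{gl}, and counter-matching can improve on this \citep{lb}. The likelihood and martingale theory for general designs, which we use, are due to \citet{bgl}.

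The design problem leads to unbiased sparse approximation of a probability vector. That $r+1$ points can preserve $r$ means is Carath\'eodory's theorem, used in randomized form in the cube method \citep{cube}. The closest result is that of \citet{wangli}. They find the sharp constant in a Loewner bound for unbiased sparsification when some linear functionals must be preserved exactly. Their constant is the one in Theorem 2(b) below. It is a limiting case of our inequality (\ref{spec}), which allows arbitrary unequal weights on the directions. The ratio $e_{m+1}/e_m$ is known from volume sampling \citep{drvw,gs}, where coefficients may have either sign. \citet{bdss} use elementary symmetric polynomials to constrain the spectra of matrices whose small principal submatrices are positive semidefinite. We borrow their principal-minor argument and their extremal matrices. Sampling weights must be nonnegative, and Lemma 3 is the new step that handles this constraint.

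\subsection{Main Contributions}

$\bullet$ We describe all unbiased rules and the set $\K$ of their limiting information matrices (Theorem 1). A two-step procedure attains the best element of $\K$ in every model, with asymptotically normal estimators of the coefficients and of the cumulative hazard (Theorem 4). No regularity of the covariate paths beyond boundedness and predictability is needed. KG's conditions A.8 and A.9, on the sampling probabilities and the Hessians, are not needed either.

$\bullet$ We bound the optimal variance through $\Sigma$ alone (Theorem 2). If $\sigma_1,\ldots,\sigma_r$ are the eigenvalues of $\Sigma^{-1}$, the trace of our asymptotic covariance exceeds $\tr\Sigma^{-1}$ by at most
\begin{equation}\label{delta}
\delta_m(\sigma)=\max_{a\in[0,\infty)^r}\Big\{\frac{e_{m+1}(a)}{e_m(a)}-\sum_{j=1}^r(\sqrt{a_j}-\sqrt{\sigma_j})^2\Big\},
\end{equation}
where $0/0=0$. This is zero for $m\ge r$. Theorem 3 shows that it is the exact worst case for isotropic $\Sigma$, for an open set of $\Sigma$, and for every $\Sigma$ when $m=r-1$.

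$\bullet$ We give a model in which the KG estimator, applied to fully split rows, is not $\sqrt n$-consistent for any $q$ between order $n$ and $o(n^{3/2})$ (Theorem 5). In the same model our procedure is fully efficient with one control row per failure.

\subsection{Paper Outline}
Section 2 develops the asymptotic theory, the bounds and the two-step procedure. Section 3 treats refinements of the Cox model and the sampling of pseudo-observations. Section 4 discusses the scope of the results.

\section{Methodology}

\subsection{Notation and Model Formulation}
Subject $i$ has counting process $N_i$, with at most one jump, at-risk indicator $Y_i(t)$, and covariates $X_i=X_i(t)\in\mathbb R^r$, for $t\in[0,\tau]$. The intensity of $N_i$ is $\lambda_0(t)Y_i(t)e^{\beta^{oT}X_i}$, and $\Lambda_0(t)=\int_0^t\lambda_0$. The observed failure times are $T_1<\dots<T_{n_e}$, and subject $I_k$ fails at $T_k$.

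A \emph{rule} specifies, for each $t$ and each subject $i$ at risk, a probability law $P_i$ on nonnegative weight vectors $\omega$ indexed by the risk set, with $\omega_i>0$. These laws are predictable: they may depend on the current covariates, on the past, and on an independent pilot sample. When $i$ fails, $\omega$ is drawn from $P_i$ using fresh randomness. The subjects $j\ne i$ with $\omega_j>0$ are the \emph{controls}, and only their rows and the row of the case are stored. We allow at most $m\ge1$ controls at each failure, so that $q\le mn_e$.

For $l=0,1,2$ put $S^{(l)}_\omega(\beta,t)=\sum_j\omega_jY_j(t)e^{\beta^TX_j}X_j^{\otimes l}$, and drop the subscript when $\omega\equiv1$. Let $V_\omega=S_\omega^{(2)}/S_\omega^{(0)}-(S_\omega^{(1)}/S_\omega^{(0)})^{\otimes2}$. The score and information of the subsample are
\[
U(\beta)=\sum_k\Big\{X_{I_k}(T_k)-\frac{S^{(1)}_\omega(\beta,T_k)}{S^{(0)}_\omega(\beta,T_k)}\Big\},\qquad
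\It(\beta)=\frac1n\sum_kV_\omega(\beta,T_k),
\]
where each term uses its own $\omega$. The estimator $\tilde\beta$ solves $U(\beta)=0$.

We call a rule \emph{unbiased} if, for every $t$, every $j$ at risk and every positive vector $z$,
\begin{equation}\label{unb}
\sum_i\int\frac{z_i\,\omega_j}{\omega^Tz}\,P_i(d\omega)=1 .
\end{equation}
Condition (\ref{unb}) says that, whatever the true relative hazards $z$ are, the score increment evaluated at $z$ has mean zero for every covariate. The subsample is thus valid also for models that were not considered when it was drawn.

For symmetric matrices, $\langle A,B\rangle=\tr(AB)$, $\|\cdot\|$ is the Frobenius norm, and $\preceq$ is the Loewner order. The letter $c$ denotes positive constants that do not depend on $n$ or $t$.

\subsection{Asymptotic Properties}
Let $s^{(0)}(t)=E\{Y_1(t)e^{\beta^{oT}X_1}\}$, and define
\[
\mu_t(dx)=\frac{E\{Y_1(t)e^{\beta^{oT}X_1};\,X_1\in dx\}}{s^{(0)}(t)},\qquad F(dt)=s^{(0)}(t)\lambda_0(t)\,dt .
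\]
The following assumptions hold throughout Section 2. They are contained in the standard conditions A.1--A.7 of KG.
\begin{itemize}
\item[\bf A.1] $\Lambda_0(\tau)<\infty$.
\item[\bf A.2] The subjects are iid, $Y_i$ and $X_i$ are predictable, and $N_i$ has the intensity above.
\item[\bf A.3] The covariates lie in a fixed ball.
\item[\bf A.4] $\inf_t\Pr\{Y_1(t)=1\}>0$.
\item[\bf A.5] The full-data information $\Sigma=\int_0^\tau\Cov(\mu_t)F(dt)$ is positive definite.
\end{itemize}

For a law $\mu$ on the ball, let $\K(\mu)$ be the set of matrices $E\Cov(W)$, where $W$ ranges over random probability measures that have at most $m+1$ atoms and satisfy $EW=\mu$. Define
\[
h(B)=\int_0^\tau\max_{\Gamma\in\K(\mu_t)}\langle B,\Gamma\rangle\,F(dt),\qquad
\K=\{J:\langle B,J\rangle\le h(B)\text{ for all symmetric }B\}.
\]
Since $h$ is finite and sublinear, $\K$ is compact and convex with support function $h$. Its elements satisfy $0\preceq J\preceq\Sigma$.

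\begin{theorem}
For every unbiased rule, $\dist(\It(\beta^o),\K)\xrightarrow{P}0$. If $\It(\beta^o)\xrightarrow{P}J$ for a nonrandom $J\succ0$, then $J\in\K$, $\It(\tilde\beta)\xrightarrow{P}J$, and
\[
\sqrt n(\tilde\beta-\beta^o)=J^{-1}n^{-1/2}U(\beta^o)+o_P(1)\xrightarrow{D}N(0,J^{-1}).
\]
\end{theorem}

Two lemmas are needed. The first shows that unbiasedness forces the likelihood structure of \citet{bgl}.

\begin{lemma}
If $P_i(d\omega)=\omega_iQ(d\omega)$ for all $i$ and some measure $Q$, then (\ref{unb}) holds. Conversely, if (\ref{unb}) holds and the weights are normalized to sum to one, then such a $Q$ exists.
\end{lemma}

\begin{proof}[Proof of Lemma 1]
If $P_i=\omega_iQ$, the left side of (\ref{unb}) is $\int\omega_j\,dQ=1$. For the converse let $Q=\sum_iP_i$, $\kappa_i=dP_i/dQ$ and $\eta=\kappa-\omega$, so that $\sum_i\eta_i=0$. Subtracting from (\ref{unb}) its case $z=\mathbf 1$ gives $\int\omega_j\,\eta^Tz/\omega^Tz\,dQ=0$. Put $z=\mathbf 1+\epsilon y$ and expand in $\epsilon$. Then $\int\omega_j(\eta^Ty)(\omega^Ty)^l\,dQ=0$ for all $y$ and $l\ge0$. Powers of linear forms span the polynomials, so
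\[
\int\omega_j\,\eta^T\nabla f\,dQ=0\qquad\text{for every polynomial }f(\omega).
\]
Summing over $j$ gives $\int\eta^T\nabla f\,dQ=0$. Apply this to $\omega_jf$ and subtract the displayed identity to get $\int\eta_jf\,dQ=0$. Polynomials are dense in the continuous functions on the simplex, so $\eta=0$ $Q$-almost everywhere.
\end{proof}

Let $p_j(\beta,t)=Y_j(t)e^{\beta^TX_j}/S^{(0)}(\beta,t)$. Let $\mu_{n,t}(\beta)$ put mass $p_j$ at $X_j$; it is a fixed law if the risk set is empty. We identify probability vectors on subjects with the covariate laws they induce. Tied values do not affect $\K(\cdot)$, since an atom can be assigned to one of the tied subjects at random, in proportion to their masses. Write $d$ for the Wasserstein distance of order one, and $\Pi_A$ for the projection onto a convex set $A$.

\begin{lemma}
(i) $\K(\mu)$ is nonempty, compact and convex. The Hausdorff distance between $\K(\mu)$ and $\K(\mu')$ is at most $c\,d(\mu,\mu')$.

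(ii) $E\,d(\mu_{n,t}(\beta^o),\mu_t)\le cn^{-1/(r+2)}$ and $d(\mu_{n,t}(\beta),\mu_{n,t}(\beta^o))\le c\|\beta-\beta^o\|$. The empirical law of $L$ iid draws from any law on the ball is at expected distance at most $cL^{-1/(r+2)}$ from that law.

(iii) If compact convex sets $A,A'$ lie in a fixed ball and are at Hausdorff distance $\epsilon$, then $\|\Pi_AM-\Pi_{A'}M\|^2\le c(1+\|M\|)\epsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma 2]
(i) Represent $W$ by its $m+1$ masses and locations, which range over a compact space. The laws of $W$ with $EW=\mu$ form a nonempty, convex, weakly compact set, and $E\Cov(W)$ is affine and continuous on it. Given such a $W$, move each atom according to the transition kernel of an optimal coupling of $\mu$ and $\mu'$. The new random measure has mean $\mu'$. Its covariance changes by at most $c$ times the mass-weighted displacement, whose expectation is $d(\mu,\mu')$.

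(ii) Partition the ball into $O(\epsilon^{-r})$ cells of diameter $\epsilon$. The distance $d$ is at most $\epsilon$ plus $c$ times the sum of the absolute errors in the cell masses. For $L$ draws, that sum has expectation $O((\epsilon^{-r}/L)^{1/2})$ by Cauchy--Schwarz. Take $\epsilon=L^{-1/(r+2)}$. The same calculation applies to $n^{-1}\sum_jY_je^{\beta^{oT}X_j}\delta_{X_j}$, whose summands are bounded, and normalization costs a constant factor by A.4. The bound in $\beta$ follows from $\|\nabla_\beta\log p_j\|\le c$.

(iii) Let $x=\Pi_AM$ and $x'=\Pi_{A'}M$. Some point of $A$ is within $\epsilon$ of $x'$, so the variational inequality for projections gives $\langle M-x,x'-x\rangle\le\epsilon\|M-x\|$. Add the same inequality with the roles exchanged.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Rescaling $\omega$ changes neither $U$ nor $\It$, so Lemma 1 applies. Given the past and a failure at $t$, the vector $\omega$ has law $S_\omega^{(0)}(\beta^o,t)Q(d\omega)/S^{(0)}(\beta^o,t)$. Denote the expectation under this law by $E_t$. Given also $\omega$, the failing subject is $j$ with probability $\pi_j=\omega_je^{\beta^{oT}X_j}/S_\omega^{(0)}(\beta^o,t)$. Hence $U(\beta^o)$ is the terminal value of a martingale with bounded jumps and predictable variation $nJ_n$, where
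\begin{equation}\label{Jn}
J_n=\int_0^\tau n^{-1}S^{(0)}(\beta^o,t)\,E_t\{V_\omega(\beta^o,t)\}\,\lambda_0(t)\,dt .
\end{equation}
The matrix $J_n$ is also the compensator of $\It(\beta^o)$, and their difference has variance $O(1/n)$.

The vector $\pi$ has at most $m+1$ nonzero entries and $E_t\pi=p(\beta^o,t)$. Thus $E_tV_\omega\in\K(\mu_{n,t}(\beta^o))$, and by Lemma 2,
\begin{align*}
\dist(J_n,\K)&=\sup_{\|B\|\le1}\{\langle B,J_n\rangle-h(B)\}\\
&\le c\int_0^\tau\big\{|n^{-1}S^{(0)}(\beta^o,t)-s^{(0)}(t)|+d(\mu_{n,t}(\beta^o),\mu_t)\big\}\lambda_0(t)\,dt\xrightarrow{P}0 .
\end{align*}
If $J_n\to J$, Rebolledo's martingale central limit theorem gives $n^{-1/2}U(\beta^o)\xrightarrow{D}N(0,J)$. The score is the gradient of a concave function with Hessian $-n\It(\beta)$. The derivative of $V_\omega$ in $\beta$ is a third central moment, so $\It$ is Lipschitz with a constant free of $n$. Therefore $U$ has a unique root with probability tending to one, this root is within $O_P(n^{-1/2})$ of $\beta^o$, and Taylor's formula gives the expansion.
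\end{proof}

\subsection{Optimal Sampling Rules}
We now determine how close $\K$ comes to $\Sigma$. For a nonnegative vector $a$ let $\Phi(a)=e_{m+1}(a)/e_m(a)$, where $e_j$ is the elementary symmetric polynomial of degree $j$ and $0/0=0$. Applied to a matrix, $e_j$ and $\Phi$ act on its eigenvalues. We use three properties of $\Phi$.

First, counting monomials gives $\Phi(a)\le\sum_{j>s}a_j/(m+1-s)$ for $0\le s\le m$ and any ordering of $a$. In particular $\Phi$ is continuous. Second, if $E_l$ denotes $e_l$ of $a$ with $a_j$ omitted, Newton's inequalities give, for positive $a$,
\begin{equation}\label{der}
\partial_j\Phi(a)=\frac{E_m^2-E_{m+1}E_{m-1}}{(E_m+a_jE_{m-1})^2}\in[0,1).
\end{equation}
So both $\Phi(a)$ and $\sum_ja_j-\Phi(a)$ are nondecreasing in each coordinate. Third, $\Phi$ is homogeneous of degree one and concave on the nonnegative orthant \citep{ml}. Being symmetric, it is then concave on the positive semidefinite matrices \citep{davis}.

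\begin{theorem}
For every $B\succeq0$,
\begin{equation}\label{spec}
\min_{J\in\K}\langle B,\Sigma-J\rangle\le\frac{e_{m+1}(B\Sigma)}{e_m(B\Sigma)} .
\end{equation}
Consequently:

(a) If $m\ge r$, then $\Sigma\in\K$.

(b) Let $0\le s<m<r$, and let $C$ be an $s\times r$ matrix of rank $s$. Then $\K$ contains a matrix $J$ with
\[
J\succeq J_0:=\rho\Sigma+(1-\rho)C^T(C\Sigma^{-1}C^T)^{-1}C,\qquad
\rho=\frac{(m-s)(r-s+1)}{(m-s+1)(r-s)},
\]
the second term being absent if $s=0$. It satisfies $CJ^{-1}C^T=C\Sigma^{-1}C^T$ and $J^{-1}\preceq\rho^{-1}\Sigma^{-1}$.

(c) The function $\tr J^{-1}$ has a unique minimizer $J_A$ in $\K$, and $\tr J_A^{-1}\le\tr\Sigma^{-1}+\delta_m(\sigma)$, with $\delta_m$ as in (\ref{delta}).
\end{theorem}

The proof rests on the following lemma. For a symmetric matrix $A$ and a unit vector $u$, let $A_u$ be the restriction of the quadratic form of $A$ to $u^\perp$. Call $(A,u)$ \emph{admissible} if
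\[
u\ge0\text{ entrywise},\qquad A_u\succ0,\qquad u^TAu+\Phi(A_u)<0 .
\]

\begin{lemma}
If $(A,u)$ is admissible, then $\xi^TA\xi<0$ for some nonnegative vector $\xi$ with at most $m+1$ nonzero entries.
\end{lemma}

\begin{proof}[Proof of Lemma 3]
We use induction on the order $N$ of $A$. If $N\le m+1$, take $\xi=u$. Let $N>m+1$, and let $A_{-j}$ denote $A$ without row and column $j$.

\emph{Deletion.} Suppose $u_j=0$. Deleting coordinate $j$ leaves $u^TAu$ unchanged and restricts $A_u$ to a hyperplane. By interlacing and (\ref{der}), $\Phi$ does not increase. The smaller pair is admissible, and the induction hypothesis applies. It remains to deform a general pair until a coordinate vanishes.

\emph{Moving $u$.} Since $A_u\succ0$ and $u^TAu<0$, the matrix $A$ has one negative eigenvalue $-\gamma$ and $N-1$ positive eigenvalues $a$. Choose the unit eigenvector $v$ of $-\gamma$ so that $u^Tv>0$. Then $u(t)=e^{-tA}u/\|e^{-tA}u\|$ tends to $v$ as $t\to\infty$. It satisfies $u'=-y$, where $y=Au-(u^TAu)u$. Transport an orthonormal basis $R$ of $u^\perp$ by $R'=uy^TR$, which preserves $R^Tu=0$ and $R^TR=I$. Then
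\[
(R^TAR)'=2(R^Ty)(R^Ty)^T\succeq0 .
\]
Thus the ordered eigenvalues of $A_{u(t)}$ are nondecreasing, and they stay positive. By (\ref{der}),
\[
u^TAu+\Phi(A_u)=\tr A-\{\tr A_u-\Phi(A_u)\}
\]
is nonincreasing along the path. If a coordinate of $u(t)$ vanishes for some $t\in[0,\infty]$, we apply deletion at the first such time. Otherwise $v>0$ and $\gamma>\Phi(a)$, which means
\begin{equation}\label{neg}
e_{m+1}(A)=e_{m+1}(a)-\gamma e_m(a)<0 .
\end{equation}

\emph{Rescaling $A$.} The number $e_{m+1}(A)$ is the sum of the principal minors of order $m+1$. Hence $\sum_je_{m+1}(A_{-j})=(N-m-1)e_{m+1}(A)$, and $e_{m+1}(A_{-j})<0$ for some $j$. For $x\in[0,1]$ let $A(x)=D_xAD_x$, where $D_x$ is the identity with its $j$th diagonal entry replaced by $x$. A vector $\xi$ that works for $A(x)$ gives the vector $D_x\xi$ for $A$.

The function $e_{m+1}(A(x))$ is affine in $x^2$ and negative at both endpoints, so it is negative throughout. Therefore $A(x)$ has a negative eigenvalue. It has only one, counted with multiplicity, because the same is true of $A$. The corresponding unit eigenvector $v(x)$ can be chosen continuously with $v(1)=v$, and $v_j(0)=0$. Let $x^*$ be the largest $x$ at which $v(x)$ has a zero coordinate. Then $v(x^*)\ge0$.

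If $x^*>0$, the other eigenvalues of $A(x^*)$ are positive by Sylvester's law of inertia. The identity in (\ref{neg}) shows that $(A(x^*),v(x^*))$ is admissible, and deletion applies. If $x^*=0$, then $v(0)$ without its $j$th entry is a nonnegative eigenvector of $A_{-j}$ with a negative eigenvalue. The other $N-2\ge m$ eigenvalues of $A_{-j}$ are positive by interlacing, and $e_{m+1}(A_{-j})<0$. This pair is admissible and has order $N-1$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We first prove, for every law $\mu$ on the ball, that
\begin{equation}\label{one}
\min_{\Gamma\in\K(\mu)}\langle B,\Cov(\mu)-\Gamma\rangle\le\phi:=\Phi(B\Cov(\mu)).
\end{equation}
By Lemma 2(i) and continuity, we may assume that $\mu$ has finitely many atoms, with masses $p_i>0$. Center the atoms and multiply them by $B^{1/2}$ to obtain vectors $x_i$. Call a probability vector sparse if it has at most $m+1$ nonzero entries. By the law of total variance, the left side of (\ref{one}) is the minimum of $E\|\sum_iW_ix_i\|^2$ over random sparse $W$ with mean $p$.

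Suppose this minimum exceeds $\phi$. The convex hull of the points $(w,\|\sum_iw_ix_i\|^2)$, with $w$ sparse, is compact and misses the ray $\{(p,y):y\le\phi\}$. Separate the two sets strictly. The coefficient of the last coordinate is nonnegative because of the ray, and it is nonzero because $p$ is a mixture of sparse vectors. Normalize it to one and absorb the constant using $\mathbf 1^Tw=1$. This gives a vector $g$ for which the quadratic form
\[
G(w)=\Big\|\sum_iw_ix_i\Big\|^2+(\mathbf 1^Tw)(g^Tw)
\]
is positive on sparse probability vectors, while $G(p)+\phi<0$.

Let $u_i=\sqrt{p_i}$, and define $A$ by $\xi^TA\xi=G((u_i\xi_i)_i)+\epsilon\|\xi\|^2$. Then $u^TAu=G(p)+\epsilon$. On $u^\perp$ the form is $\|\sum_i\xi_iu_ix_i\|^2+\epsilon\|\xi\|^2$. The Gram matrix of the vectors $u_ix_i$ annihilates $u$ and has the same nonzero eigenvalues as $B\Cov(\mu)$. Thus $\Phi(A_u)\to\phi$ as $\epsilon\downarrow0$, and $(A,u)$ is admissible for small $\epsilon$. Lemma 3 produces a sparse $w$ with $G(w)<0$, a contradiction. This proves (\ref{one}). Integrating over $t$ and using the concavity and homogeneity of $\Phi$ gives $\langle B,\Sigma\rangle-h(B)\le\Phi(B\Sigma)$, which is (\ref{spec}).

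(a) If $m\ge r$, the right side of (\ref{spec}) vanishes. Take $B=I$ and use $J\preceq\Sigma$.

(b) Write $J_0=\Sigma^{1/2}\{I-(1-\rho)P\}\Sigma^{1/2}$, where $P$ is the orthogonal projection onto the kernel of $C\Sigma^{-1/2}$. Put $\bar B=\Sigma^{1/2}B\Sigma^{1/2}$ and $y=\tr(P\bar B)/(r-s)$. Average $O\bar BO^T$ over the orthogonal matrices $O$ that commute with $P$. By concavity this does not decrease $\Phi$, and the average equals $yI$ on the range of $P$. Letting the other $s$ eigenvalues increase to infinity gives
\[
\Phi(B\Sigma)\le y\binom{r-s}{m+1-s}\Big/\binom{r-s}{m-s}=(1-\rho)\tr(P\bar B)=\langle B,\Sigma-J_0\rangle .
\]
So $h(B)\ge\langle B,J_0\rangle$ for all $B\succeq0$. No hyperplane can therefore strictly separate $\K$ from $\{J:J\succeq J_0\}$, and these sets meet. The last two claims follow from $\rho\Sigma\preceq J_0\preceq J\preceq\Sigma$ and $CJ_0^{-1}C^T=C\Sigma^{-1}C^T$.

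(c) By (a) and (b), $\K$ contains a nonsingular matrix. Compactness and strict convexity give a unique minimizer $J_A\succ0$. With $B=J_A^{-2}$, the first-order condition reads $h(B)=\tr J_A^{-1}=\tr B^{1/2}$. Let $a$ be the eigenvalues of $B\Sigma$, ordered like $\sigma$. Von Neumann's trace inequality, applied to $(B^{1/2}\Sigma^{1/2})\Sigma^{-1/2}$, gives $\tr B^{1/2}\le\sum_j\sqrt{a_j\sigma_j}$. Hence
\[
\tr J_A^{-1}=2\tr B^{1/2}-h(B)\le2\sum_j\sqrt{a_j\sigma_j}-\sum_ja_j+\Phi(a)\le\tr\Sigma^{-1}+\delta_m(\sigma).\qedhere
\]
\end{proof}

Part (c) can be much stronger than a bound that treats all directions alike. For $r=2$, $m=1$ and $\sigma=(1,0.01)$, part (b) bounds the excess by $0.337$. The inequality $\Phi(a)\le0.13^2a_1+0.87^2a_2$ gives $\delta_1(\sigma)<0.049$. We turn to sharpness.

\begin{theorem}
Let $m<r$.

(a) For every $\Sigma\succ0$ there is a model with information $\Sigma$ in which every $J\in\K$ satisfies
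\[
r^{-1}\tr(\Sigma^{-1}J)\le\frac{m(r+1)}{(m+1)r}<1 .
\]

(b) The largest value of $\tr J_A^{-1}$ over models with information $\Sigma$ equals $\tr\Sigma^{-1}+\delta_m(\sigma)$ when $\Sigma$ is a multiple of the identity, when $\Sigma$ lies in a certain nonempty open set, and for every $\Sigma$ when $m=r-1$.
\end{theorem}

\begin{proof}[Proof of Theorem 3]
Call $a\in(0,\infty)^r$ \emph{extremal} if some symmetric matrix $A$ of order $r+1$ has the following properties. Its eigenvalues are $(-\Phi(a),a)$, its negative eigenvalue has a positive unit eigenvector $u$, and its principal submatrices of order $m+1$ are positive semidefinite.

We claim that if $B,\Sigma\succ0$ and $B\Sigma$ has an extremal spectrum $a$, then (\ref{spec}) is an equality in some model with information $\Sigma$. The matrix $A+\Phi(a)uu^T$ has eigenvalues $(0,a)$, so it is the Gram matrix of vectors $u_ix_i\in\mathbb R^r$. Under the masses $p_i=u_i^2$, the $x_i$ have mean zero and a covariance with eigenvalues $a$. After a rotation, this covariance is $B^{1/2}\Sigma B^{1/2}$. For sparse $w$ and $\xi_i=w_i/u_i$,
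\[
\Big\|\sum_iw_ix_i\Big\|^2=\xi^TA\xi+\Phi(a)\ge\Phi(a).
\]
Take $\beta^o=0$, $\lambda_0=1$ and no censoring before $\tau$. Let the time-fixed covariate equal $(1-e^{-\tau})^{-1/2}B^{-1/2}x_i$ with probability $p_i$. Then $\mu_t$ does not depend on $t$, the mass of $F$ is $1-e^{-\tau}$, and the claim follows.

We next exhibit extremal vectors. For $z\in(0,\infty)^{r+1}$ let $A=\operatorname{diag}(z)-\sqrt z\sqrt z^{\,T}/(m+1)$. It is congruent to $I-\mathbf 1\mathbf 1^T/(m+1)$, so it has one negative and $r$ positive eigenvalues. The negative one has a positive eigenvector by Perron--Frobenius. The principal submatrices of order $m+1$ are positive semidefinite by Cauchy--Schwarz. Summing principal minors gives
\begin{equation}\label{coef}
e_j(A)=\{1-j/(m+1)\}\,e_j(z).
\end{equation}
In particular $e_{m+1}(A)=0$, so the positive eigenvalues form an extremal vector $a$. Constant $z$ gives all constant $a$.

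Now let $z$ have distinct entries, and let $a'$ be close to $a$. Keep $e_{m+1}(z)$ fixed and solve (\ref{coef}) for the other coefficients, with $(-\Phi(a'),a')$ as the spectrum on the left. The perturbed coefficients are still those of a polynomial with distinct positive roots. So $a'$ is extremal, and the extremal set has an interior point.

If $m=r-1$, every $a$ is extremal. Indeed, $1/\Phi(a)=\sum_j1/a_j$, so the reciprocals of $(-\Phi(a),a)$ sum to zero. A symmetric matrix of trace zero is orthogonally similar to one with zero diagonal, and we take the latter as $A^{-1}$. Each $A_{-j}$ is then singular and has $r-1$ positive eigenvalues by interlacing, so it is positive semidefinite. It follows that $u$ has no zero entry, and sign changes of the coordinates make $u$ positive.

Part (a) is the claim with $B=\Sigma^{-1}$, since $\Phi(\mathbf 1)=(r-m)/(m+1)$.

For (b), the objective in (\ref{delta}) is strictly concave, tends to $-\infty$ at infinity, and has infinite slope at $a_j=0$. Its maximizer $a(\sigma)$ is thus unique, positive and continuous in $\sigma$. Every positive $a$ occurs as a maximizer, namely for $\sigma_j=a_j\{1-\partial_j\Phi(a)\}^2$, and $a(\sigma)$ is constant when $\sigma$ is. So $a=a(\sigma)$ is extremal in each of the three cases. Let $B$ have eigenvalues $a_j\sigma_j$ in the eigenbasis of $\Sigma$. In the model of the claim, $\|J_A^{-1/2}-J_A^{1/2}B^{1/2}\|^2\ge0$ gives
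\[
\tr J_A^{-1}\ge2\tr B^{1/2}-h(B)=2\sum_j\sqrt{a_j\sigma_j}-\sum_ja_j+\Phi(a)=\tr\Sigma^{-1}+\delta_m(\sigma).\qedhere
\]
\end{proof}

\subsection{Two-Step Procedure}
The set $\K$ is unknown, so the rule must be learned from a pilot sample. Fix a criterion $\Psi(J,\Sigma)\in[0,\infty]$ that is continuous in $J\succeq0$ and $\Sigma\succ0$. Let $\K^*$ be the set of minimizers of $\Psi(\cdot,\Sigma)$ over $\K$, and assume that they are nonsingular. By Theorem 2 this holds in the two cases of main interest. For A-optimality, $\Psi=\tr J^{-1}$. For full efficiency in estimating $C\beta^o$, $\Psi$ is the distance from $J-J_0$ to the positive semidefinite cone.

Choose integers $L$ and $n_0$ with $L\to\infty$ and $L\le n_0=o(n)$. Let $\hat w$ be the empirical probability vector of a list of $L$ members of a risk set. The \emph{candidates} are the sparse probability vectors $w$ supported on this list whose entries are multiples of $1/L$. For a symmetric matrix $M$, consider the finite quadratic program
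\begin{equation}\label{qp}
\text{minimize }\Big\|\sum_w\theta_w\Cov(w)-M\Big\|^2\quad\text{subject to}\quad\theta_w\ge0,\ \ \sum_w\theta_ww=\hat w .
\end{equation}
Take the solution $\theta$ of least Euclidean norm, and put $\Gamma(\hat w,M)=\sum_w\theta_w\Cov(w)$.

\begin{itemize}
\item[]{\bf Step 1:} Set aside $n_0$ randomly chosen subjects. Compute their partial-likelihood estimator $b$ and their observed information per subject, $\hat\Sigma$. At each pilot failure, draw $L$ subjects independently from the pilot risk set with probabilities $p(b,\cdot)$, and let $\hat w_k$ be their empirical vector. Put $\hat J(M)=n_0^{-1}\sum_k\Gamma(\hat w_k,M)$. Let $\hat M$ minimize $\Psi(\hat J(M),\hat\Sigma)$ over $\|M\|\le\log L$.
\item[]{\bf Step 2:} Work with the remaining subjects. When $i$ fails at $t$, form $\hat w$ from $i$ and $L-1$ independent draws from $p(b,t)$. Solve (\ref{qp}) with $M=\hat M$, and select the candidate $w$ with probability $\theta_ww_i/\hat w_i$. Keep its rows, with weights $\omega_j=w_j/p_j(b,t)$. Let $\tilde\beta_{TS}$ solve $U(\beta)=0$, and put
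\[
\tilde\Lambda_0(t)=\sum_{T_k\le t}1/S_\omega^{(0)}(\tilde\beta_{TS},T_k).
\]
\end{itemize}

Write $\It=\It(\tilde\beta_{TS})$, $v(t)=\int_0^t\lambda_0/s^{(0)}$, and $H(t)=\int_0^t\int x\,\mu_u(dx)\lambda_0(u)\,du$.

\begin{theorem}
The rule of Step 2 is unbiased and keeps at most $m$ controls per failure. Moreover $\dist(\It,\K^*)\xrightarrow{P}0$,
\[
\sqrt n\,\It^{1/2}(\tilde\beta_{TS}-\beta^o)\xrightarrow{D}N(0,I),
\]
and, for each $t$ with $\Lambda_0(t)>0$,
\[
\sqrt n\,\{v(t)+H(t)^T\It^{-1}H(t)\}^{-1/2}\{\tilde\Lambda_0(t)-\Lambda_0(t)\}\xrightarrow{D}N(0,1).
\]
In particular, under the A-optimality criterion, $\sqrt n(\tilde\beta_{TS}-\beta^o)\xrightarrow{D}N(0,J_A^{-1})$. If in addition $m\ge r$, both estimators have the same limit laws as their full-data counterparts.
\end{theorem}

Define $\Gamma_t(M)=\Pi_{\K(\mu_t)}M$ and $J(M)=\int_0^\tau\Gamma_t(M)F(dt)\in\K$. The next lemma explains why a single matrix $M$ suffices, even though the risk sets may vary irregularly in time.

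\begin{lemma}
The matrices $J(M)$ are dense in $\K$, and $\sup_{\|M\|\le\log L}\|\hat J(M)-J(M)\|\xrightarrow{P}0$.
\end{lemma}

\begin{proof}[Proof of Lemma 4]
The function
\[
f(M)=\int_0^\tau\max_{\Gamma\in\K(\mu_t)}\{\langle M,\Gamma\rangle-\|\Gamma\|^2/2\}\,F(dt)
\]
has gradient $J(M)$, and it satisfies $f\ge h-c$ and $f(0)\le0$. Given $J\in\K$, let $M_\epsilon$ minimize $f(M)-\langle M,J\rangle+\epsilon\|M\|^2/2$. The first two terms together are at least $-c$, so $\epsilon\|M_\epsilon\|^2\le2c$. Hence $J(M_\epsilon)-J=-\epsilon M_\epsilon\to0$ as $\epsilon\downarrow0$, which proves density.

The matrices $\sum_w\theta_w\Cov(w)$ that are feasible in (\ref{qp}) form a compact convex subset of $\K(\hat w)$. This subset contains $(1-1/L)\K(\hat w)$, as is seen by replacing a sparse $W$ with the empirical vector of $L$ draws from it. Lemma 2 therefore gives
\begin{equation}\label{hold}
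\sup_{\|M\|\le\log L}\|\Gamma(\hat w,M)-\Gamma_t(M)\|^2\le c\log L\,\{d(\hat w,\mu_t)+1/L\}.
\end{equation}
The martingale argument of Theorem 1, with $\omega\equiv1$, shows that $b-\beta^o=O_P(n_0^{-1/2})$ and $\hat\Sigma\xrightarrow{P}\Sigma$. The process $d(\mu_{n_0,t}(\beta^o),\mu_t)$ is predictable, so its sum over the pilot failures has the same expectation as its compensator. The three bounds in Lemma 2(ii) now yield
\[
n_0^{-1}\sum_kd(\hat w_k,\mu_{T_k})=O_P(L^{-1/(r+2)}).
\]
By (\ref{hold}) and Cauchy--Schwarz, $\hat J(M)=n_0^{-1}\sum_k\Gamma_{T_k}(M)+o_P(1)$ uniformly in $\|M\|\le\log L$. The leading term is the average of the $n_0$ iid bounded matrices $\int\Gamma_t(M)dN_i(t)$, which have mean $J(M)$ and are $1$-Lipschitz in $M$. For fixed $\epsilon$, the ball has an $\epsilon$-net of size $O((\log L)^{r^2})=o(n_0)$. Chebyshev's inequality and a union bound over the net finish the proof.
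\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $Q$ be the law of $\omega=w/p$, with $p=p(b,t)$, when $\hat w$ is formed from $L$ independent draws from $p$ and $w$ is drawn from $\theta$. Fixing one draw to be $i$ multiplies the multinomial probability of $\hat w$ by $\hat w_i/p_i$. The vector $\theta$ depends on the failing subject only through $\hat w$, and the selection in Step 2 contributes a further factor $w_i/\hat w_i$. Thus $P_i=\omega_iQ$, and the rule is unbiased by Lemma 1. The selected $w$ is sparse and has $w_i>0$, so there are at most $m$ controls.

For each fixed $M$ we eventually have $\Psi(\hat J(\hat M),\hat\Sigma)\le\Psi(\hat J(M),\hat\Sigma)$. Lemma 4, the continuity of $\Psi$ and the compactness of $\K$ give $\dist(J(\hat M),\K^*)\xrightarrow{P}0$. Also $\|b-\beta^o\|\log L\xrightarrow{P}0$.

The pilot is independent of the remaining $n(1-o(1))$ subjects. By conditioning on it and passing to subsequences, it suffices to treat deterministic sequences $b$ and $\hat M$ with $\|b-\beta^o\|\log L\to0$ and $J(\hat M)\to J\in\K^*$. The asserted standardized limits do not depend on $J$, so dominated convergence then removes the conditioning.

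By construction, $S_\omega^{(0)}(b,t)=S^{(0)}(b,t)$ and $V_\omega(b,t)=\Cov(w)$. By A.3, uniformly in $\omega$ and $t$,
\begin{equation}\label{tilt}
S_\omega^{(0)}(\beta^o,t)=\{1+o(1)\}S^{(0)}(\beta^o,t),\qquad V_\omega(\beta^o,t)=\Cov(w)+o(1).
\end{equation}
Hence $E_tV_\omega=E_Q\Gamma(\hat w,\hat M)+o(1)$ in (\ref{Jn}). By (\ref{hold}) and Lemma 2(ii), $E\|J_n-J(\hat M)\|\to0$. So $\It(\beta^o)\xrightarrow{P}J$, and Theorem 1 gives the claims about $\It$ and $\tilde\beta_{TS}$.

For the cumulative hazard, evaluate $S_\omega^{(l)}$ at $\beta^o$, and let $R(u)$ be the size of the risk set. It is binomial. By A.4, $\Pr\{R(u)=0\}$ is exponentially small and $E[\{n/R(u)\}^l;R(u)>0]$ is bounded for each $l$, uniformly in $u$. Also $S_\omega^{(0)}\ge cR(u)$. Consider the sums $\sum_{T_k\le t}\zeta/S_\omega^{(0)}$ for
\[
\zeta=1,\qquad \zeta=S_\omega^{(1)}/S_\omega^{(0)},\qquad \zeta=n/S_\omega^{(0)} .
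\]
Since $P_i=\omega_iQ$, each has compensator $\int_0^tI(R>0)E_Q(\zeta)\lambda_0$, and its martingale part has variance $O(1/n)$. By (\ref{tilt}) and $E_Qw=p$, the three sums converge to $\Lambda_0(t)$, $H(t)$ and $v(t)$. By A.3 they have the same limits when $\beta^o$ is replaced by any consistent estimator. Taylor's formula now gives
\[
\sqrt n\{\tilde\Lambda_0(t)-\Lambda_0(t)\}=Z_n-H(t)^T\sqrt n(\tilde\beta_{TS}-\beta^o)+o_P(1),
\]
where $Z_n$ is $\sqrt n$ times the martingale part of the first sum. The predictable variation of $Z_n$ tends to $v(t)$, and the expected sum of its cubed jumps is $O(n^{-1/2})$. It is orthogonal to the score, because its jumps are functions of $\omega$ and the score increments are centered given $\omega$. Rebolledo's theorem, applied jointly, gives the limit $N(0,v(t)+H(t)^TJ^{-1}H(t))$. The final assertion follows from Theorem 2(a).
\end{proof}

\subsection{Variance Estimation}
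The covariance of $\tilde\beta_{TS}$ is estimated by $(n\It)^{-1}$. This is the ordinary model-based output of a Cox fit with one stratum per failure and offsets $\log\omega_j$. For the cumulative hazard, the last proof shows that $\sum_{T_k\le t}S_\omega^{(1)}/(S_\omega^{(0)})^2$ and $n\sum_{T_k\le t}(S_\omega^{(0)})^{-2}$, evaluated at $\tilde\beta_{TS}$, are consistent for $H(t)$ and $v(t)$. All these quantities use only the retained rows and their weights.

\section{Cox Model Refinements}

\subsection{Delayed Entry and Time-Dependent Effects}
Apart from A.3 and A.4, the proofs use only the predictability of $Y_i$ and $X_i$. Delayed entry and time-dependent covariates are therefore covered without change. So is a coefficient $\beta f(t)$ with $f$ known and bounded, since $f$ can be absorbed into the covariate.

\subsection{Sampling Pseudo-Observations}
Sections 3.2 and 3.4 of KG propose to split each subject at every failure time and to apply their results to the censored rows. A sampled row then belongs to a single risk set, so each ratio in the score may be based on very few draws. This produces a bias that (\ref{kg}) omits.

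Let $X$ be a time-fixed Bernoulli$(1/4)$ covariate, with $\beta^o=0$, $\lambda_0=1$ and no censoring before $\tau$. Let $R_k$ and $\bar X_k$ be the size and the mean covariate of the $k$th risk set. The A-optimal and L-optimal probabilities of KG for the censored row $(i,k)$ coincide, and are proportional to $|X_i-\bar X_k|/R_k$. Each of the $q$ draws is weighted by the reciprocal of $q$ times its probability, and failures have weight one.

\begin{theorem}
In this model, suppose that $q/n$ is bounded away from zero and $q=o(n^{3/2})$. With probability tending to one, every root $\tilde\beta$ of the KG score satisfies $|\tilde\beta|\ge cn/q$. Hence $\sqrt n|\tilde\beta-\beta^o|\xrightarrow{P}\infty$, and $\tilde\beta$ is inconsistent when $q=O(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem 5]
By the Dvoretzky--Kiefer--Wolfowitz inequality and the central limit theorem, we may condition on data for which
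\[
R_k,\,n_e\ge cn,\qquad\max_k|\bar X_k-1/4|=O(n^{-1/2}),\qquad\sum_k(X_{I_k}-\bar X_k)=O(\sqrt n).
\]
In the $k$th risk set, the exposed and the unexposed censored rows each have total unnormalized probability $\bar X_k(1-\bar X_k)+O(1/n)$. A draw thus falls in this set with probability $\pi_k=\{1+O(n^{-1/2})\}/n_e$. Given the numbers $\ell_k$ of draws in the sets, the numbers $B_k$ of exposed draws are independent and binomial, with success probabilities $1/2+O(1/n)$.

The weights of exposed and unexposed draws are in the ratio $\bar X_k:(1-\bar X_k)$, and each is at least $cn^2/q$. If $\ell_k\ge1$, the weighted mean at $\beta=0$ is therefore $f_k(B_k/\ell_k)+O(q/n^2)$, where
\[
f_k(x)=\frac{\bar X_kx}{\bar X_kx+(1-\bar X_k)(1-x)} .
\]
Sets with $\ell_k=0$ contribute nothing to the score, so
\[
U(0)=\sum_{\ell_k\ge1}(X_{I_k}-\bar X_k)-\sum_{\ell_k\ge1}\{f_k(B_k/\ell_k)-\bar X_k\}+o(\sqrt n).
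\]
The indicators $I(\ell_k\ge1)$ have means $1-(1-\pi_k)^q$, which are bounded away from zero. Since $q\pi(1-\pi)^{q-1}\le1$, these means differ from each other by $O(n^{-1/2})$. For the same reason, the covariance of two distinct indicators is at most $q\pi_k\pi_l(1-\pi_k)^{q-1}=O(1/n)$ in absolute value. Thus the first sum is $O_P(\sqrt n)$, and with probability tending to one at least $cn$ sets have $\ell_k\ge1$.

We have $f_k(1/2)=\bar X_k$ and $f_k''\ge c$ on $[0,1]$. Given the $\ell_k$, the second sum has variance $O(n)$ and mean at least $c\sum_{\ell_k\ge1}1/\ell_k-O(1)$. Since $\sum_k\ell_k=q$, Cauchy--Schwarz bounds this mean below by $cn^2/q$, which dominates $\sqrt n$. So $U(0)\le-cn^2/q$ with probability tending to one. The result follows because $|U'|\le n/4$.
\end{proof}

Theorem 5 does not affect the results of KG for the sampling of whole subjects.

\section{Discussion and Future Research}
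With $m\ge r$ controls per failure, the proposed procedure has no subsampling variance at all. For $m<r$, its covariance can always be kept below $\frac r{r+1}(1+\frac1m)\Sigma^{-1}$ by Theorem 2(b). For comparison, take the model in the proof of Theorem 3 with a covariate uniform on the vertices of a regular simplex. With $q=mn_e$ whole subjects, the optimal value of (\ref{kg}) there is $\{1+m^{-1}\tau^2/(e^\tau-1)^2\}\Sigma^{-1}$. This tends to $(1+\frac1m)\Sigma^{-1}$ as events become rare. A whole subject supplies a row to many risk sets, so for $m<r$ we do not claim to improve on (\ref{kg}) in every model.

Our optimality statements concern predictable unbiased rules, analyzed with the weighted Cox score. They do not restrict estimators that use cohort-wide sums, or designs that balance across all failure times at once. Two questions remain open.

$\bullet$ For $m\le r-2$ we do not know the exact worst case for every $\Sigma$. Outside the cases of Theorem 3, formula (\ref{delta}) is proved only as an upper bound, although the procedure remains optimal in each model.

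$\bullet$ Program (\ref{qp}) has $O(L^{2m+1})$ variables, and $L$ may grow arbitrarily slowly with $n$. The dependence on $m$ is exponential, however, and we have not studied the procedure numerically. A fast algorithm attaining (\ref{spec}) would be valuable.

\end{document}
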